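\documentclass[12pt, reqno]{amsart}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Minor-minimal matroids with a $k$-connected set]{The Size of a Minor-minimal Matroid with a $k$-connected Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{matroid connectivity, $k$-connected set, linking theorem}
\subjclass[2020]{05B35}

\begin{abstract}
Whittle asked how large a matroid can be if it is minor-minimal with a given set $Z$ as a $k$-connected set. For $k=3$, Boros and Oxley showed that the answer is $3|Z|-4$. We prove that, for every $k$, such a matroid has at most $16^{k-1}|Z|$ elements. The bound is best possible apart from the base of the exponential: whenever $k$ is large and $|Z|\geq 2k-2$, there are examples with at least $2^{k/10}|Z|$ elements. By contrast, a representable example has only $O(k^3|Z|)$ elements.
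\end{abstract}

\maketitle

\section{Introduction}

We refer to Oxley \cite{Ox} for undefined terms. Let $M$ be a matroid with ground set $E$ and connectivity function $\lambda(A)=r(A)+r(E-A)-r(M)$. Tutte's definition of $k$-connectedness \cite{Tutte} is a condition on the whole of $M$. In their study of tangles, Brettell et al.\ \cite{Bjosw} used a version of it for subsets. For $k\geq 2$, a subset $Z$ of $E$ is \textit{$k$-connected} if every $A\subseteq E$ satisfies
$$\lambda(A)\geq \min\{|Z\cap A|,|Z-A|,k-1\}.$$
We call $M$ \textit{$(Z,k)$-minimal} if $Z$ is $k$-connected in $M$ but, for all $e$ in $E-Z$, it is $k$-connected in neither $M\ba e$ nor $M/e$.

Let $f(k,n)$ be the maximum size of a $(Z,k)$-minimal matroid with $|Z|=n$. If $2\leq n<2k-2$, then the definition gives $f(k,n)=f(\lfloor n/2\rfloor+1,n)$, so it is enough to consider $n\geq 2k-2$. Whittle (see \cite{BO}) asked for the value of $f(k,n)$ and for the extremal matroids. A theorem of Tutte \cite{Tutte} implies that $f(2,n)=n$. Boros and Oxley \cite{BO} settled the next case, and also described its extremal matroids.

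\begin{theorem}
\label{bo}
For all $n\geq 4$, we have $f(3,n)=3n-4$.
\end{theorem}

For larger $k$, the best bound we know of comes from extensions of Tutte's Linking Theorem. For disjoint subsets $S$ and $T$ of $E$, let
$$\kappa_M(S,T)=\min\{\lambda(A):S\subseteq A\subseteq E-T\}.$$
Extending work of Huynh and van Zwam \cite{HZ}, Chen and Whittle \cite{CW} showed that two such connectivities can be preserved in a minor having a bounded number of elements outside the specified sets. Li and Chen \cite[Proposition~3.3]{LC} recently deduced that $m$ connectivities, each at most $c$, can be preserved using at most $\binom m2(2c+1)2^{2c+1}$ such elements. Applied to the pairs of disjoint subsets of $Z$ of size at most $k-1$, this bounds $f(k,n)$ by a polynomial in $n$ of degree $4k-4$.

Our main result shows that $f(k,n)$ has linear growth in $n$ for every $k$, and determines its growth in $k$ up to a constant factor in the exponent.

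\begin{theorem}
\label{main}
Let $k\geq 2$ and $n\geq 2k-2$.
\begin{enumerate}[label=(\roman*)]
\item $f(k,n)\leq 16^{k-1}n$.
\item There is an absolute constant $k_0$ such that $f(k,n)\geq 2^{k/10}n$ whenever $k\geq k_0$.
\end{enumerate}
\end{theorem}

The exponential growth does not occur for representable matroids.

\begin{theorem}
\label{rep}
Let $k\geq 3$ and $|Z|=n\geq 2k-2$.
\begin{enumerate}[label=(\roman*)]
\item There is an absolute constant $\gamma$ such that every $(Z,k)$-minimal matroid that is representable over some field has at most $\gamma k^3n$ elements.
\item Some binary $(Z,k)$-minimal matroid has at least $(2k-3)n-2k(k-2)$ elements. In particular, $f(4,n)\geq 5n-16$.
\end{enumerate}
\end{theorem}

Both upper bounds follow from a linking theorem that assumes nothing about $Z$. For a positive integer $c$, a minor $N$ of $M$ is \textit{$(Z,c)$-faithful} if $Z\subseteq E(N)$ and
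$$\min\{c,\kappa_N(S,T)\}=\min\{c,\kappa_M(S,T)\}$$
for all disjoint subsets $S$ and $T$ of $Z$.

\begin{theorem}
\label{link}
Let $Z$ be a set of elements of a matroid $M$, and let $c$ be a positive integer. Then $M$ has a $(Z,c)$-faithful minor with at most $16^c|Z|$ elements. If $M$ is representable, then it has such a minor with at most $\gamma c^3|Z|$ elements, where $\gamma$ is an absolute constant.
\end{theorem}

This is a matroid counterpart of the results of Chalermsook et al.\ \cite{Cetal} and Liu \cite{Liu} on preserving small edge cuts between terminals in a graph. We do not find the exact value of $f(k,n)$ for $k\geq 4$, and our general bound is weaker than Theorem~\ref{bo} when $k=3$. The best base of the exponential in Theorem~\ref{main} and the best power of $k$ in Theorem~\ref{rep} remain open.

\section{Preliminaries}

Here we recall some standard facts, which can be found in \cite[Sections 2.1 and 8.2]{Ox}, and describe the elements that cannot be removed from a matroid. Parts of a partition may be empty, and $x^+$ denotes $\max\{x,0\}$.

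The function $\lambda$ is symmetric and submodular, and
$$\lambda(X)=r(X)+r^*(X)-|X|.$$
If $(A,\{e\},B)$ is a partition of $E$, then $e\in\cl(A)$ if and only if $e\notin\cl^*(B)$. For sets $X$ and $Y$, not necessarily disjoint, let
$$\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y),$$
and let $\sqcap^*$ be the same function for $M^*$. By submodularity, these functions are non-decreasing in each argument. Moreover,
\begin{equation}
\label{split}
\lambda(X)+\lambda(Y)-\lambda(X\cup Y)=\sqcap(X,Y)+\sqcap^*(X,Y)-|X\cap Y|.
\end{equation}

If $N$ is a minor of $M$, then $\lambda_N(X\cap E(N))\leq\lambda_M(X)$. Hence taking a minor cannot increase $\kappa$, and a set that is $k$-connected in a minor of $M$ is $k$-connected in $M$. Our lower bounds use the following consequence.

\begin{lemma}
\label{forced}
Let $Z$ be $k$-connected in $M$, and let $D\subseteq E-Z$. Suppose that, for all $e$ in $D$, the set $Z$ is $k$-connected in neither $M\ba e$ nor $M/e$. Then $M$ has a $(Z,k)$-minimal minor with at least $|Z|+|D|$ elements.
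\end{lemma}

\begin{proof}
Take a smallest minor of $M$ in which $Z$ is $k$-connected. For $e$ in $D$, it is a minor of neither $M\ba e$ nor $M/e$, so it contains $e$.
\end{proof}

Fix a subset $Z$ of $E$. A subset $A$ of $E$ is \textit{tight} if $\lambda(A)\leq\lambda(A')$ whenever $A'\cap Z=A\cap Z$. The complement of a tight set is tight. If $A$ is tight and $X\subseteq E-Z$, then $\lambda(A\cup X)\geq\lambda(A)$, so submodularity gives
\begin{equation}
\label{tight}
\lambda(X\cap A)\leq\lambda(X).
\end{equation}

An element $e$ of $E-Z$ is \textit{$c$-locked} if $E-e$ has partitions $(A_1,A_2)$ and $(B_1,B_2)$ such that each of the four parts is a tight set on which $\lambda_M$ is at most $c$, and
$$e\in\cl(A_1)\cap\cl(A_2)\cap\cl^*(B_1)\cap\cl^*(B_2).$$
For each $c$-locked element $e$, we fix two such partitions and call the four sets $A_i\cap B_j$ the \textit{corners} of $e$.

\begin{lemma}
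\label{locked}
Let $e\in E-Z$. If neither $M\ba e$ nor $M/e$ is a $(Z,c)$-faithful minor of $M$, then $e$ is $c$-locked.
\end{lemma}

\begin{proof}
There are disjoint subsets $S$ and $T$ of $Z$ and a partition $(A_1,A_2)$ of $E-e$ with $S\subseteq A_1$ and $T\subseteq A_2$ such that, for each $i$,
$$\lambda_{M/e}(A_i)<\min\{c,\kappa_M(S,T)\}.$$
On the other hand,
$$\kappa_M(S,T)\leq\lambda_M(A_i)=\lambda_{M/e}(A_i)+r(A_i)+r(\{e\})-r(A_i\cup e).$$
Thus $e\in\cl(A_i)$ and $\lambda_M(A_i)=\kappa_M(S,T)\leq c$. In particular, $A_i$ is tight. The dual argument gives $(B_1,B_2)$.
\end{proof}

\section{A linear bound for all matroids}

This section proves Theorem~\ref{main}(i). The main step is to uncross the two partitions that belong to a locked element, as in the proof of the Bixby--Coullard inequality (see \cite[Chapter~8]{Ox}), but inside an arbitrary subset of $E-Z$.

\begin{lemma}
\label{corners}
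Let $e$ be $c$-locked with corners $C_1,C_2,C_3,C_4$, and suppose that $e\in X\subseteq E-Z$. Then
\begin{enumerate}[label=(\roman*)]
\item $\lambda(X\cap C_i)\leq\lambda(X)-1$ for each $i$;
\item $\sum_{i=1}^4(\lambda(X\cap C_i)-2c+1)^+\leq(\lambda(X)-2c)^+$; and
\item $\sum_{i=1}^4\lambda(C_i)\leq 4c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show the following.

\begin{sublemma}
\label{half}
Suppose $e\in W\subseteq E-Z$, and let $W_i=W\cap(A_i\cup e)$. Then $\lambda(W_i)\leq\lambda(W)$ for each $i$, and
$$(\lambda(W_1)-2c)^++(\lambda(W_2)-2c)^+\leq(\lambda(W)-2c)^+.$$
The same holds with $(B_1,B_2)$ in place of $(A_1,A_2)$.
\end{sublemma}

The set $A_i\cup e$ is the complement of a tight set, so the first inequality follows from \eqref{tight}. This gives the second inequality unless both terms on its left are positive. As $e\in\cl(A_1)$, we have $\sqcap(A_1\cup e,A_2\cup e)=\lambda(A_1)\leq c$. Also $\sqcap^*(A_1\cup e,A_2\cup e)\leq\lambda(A_1)+1\leq c+1$. Since $|W_1\cap W_2|=1$, it follows from \eqref{split} that $\lambda(W_1)+\lambda(W_2)\leq\lambda(W)+2c$, which deals with the remaining case. By duality, \ref{half} holds.

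Apply \ref{half} to $X$ using $(A_1,A_2)$, and then to each of the two resulting sets using $(B_1,B_2)$. This produces the four sets $Y_i=(X\cap C_i)\cup e$, and shows that $\lambda(Y_i)\leq\lambda(X)$ and
$$\sum_{i=1}^4(\lambda(Y_i)-2c)^+\leq(\lambda(X)-2c)^+.$$
Now $e$ is in none of $\cl^*(A_1)$, $\cl^*(A_2)$, $\cl(B_1)$, and $\cl(B_2)$. It is therefore in neither the closure nor the coclosure of a corner. Hence $\lambda(Y_i)=\lambda(X\cap C_i)+1$, and (i) and (ii) follow.

Finally, submodularity for $A_1$ and $B_j\cup e$, together with symmetry, gives $\lambda(A_1\cap B_j)+\lambda(A_2\cap B_{3-j})\leq 2c$. Summing over $j$ in $\{1,2\}$ gives (iii).
\end{proof}

The first of the two inductions below is a familiar one; see, for example, \cite[Lemma~3.5]{LC}. The second makes the bound linear.

\begin{theorem}
\label{count}
If every element of $E-Z$ is $c$-locked, then $|E-Z|\leq 4^{2c-1}|Z|$.
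\end{theorem}

\begin{proof}
Let $d=2c-1$ and $h(t)=(4^t-1)/3$. We prove two assertions about all subsets $X$ of $E-Z$, each by induction on $|X|$. When $X\neq\emptyset$, choose $e$ in $X$, and let $X_1,X_2,X_3,X_4$ be the intersections of $X$ with the corners of $e$. These sets partition $X-e$.

\begin{sublemma}
\label{small}
$|X|\leq h(\lambda(X))$.
\end{sublemma}

This is clear if $X=\emptyset$. Otherwise, by Lemma~\ref{corners}(i), $\lambda(X)\geq 1$ and $|X|\leq 1+4h(\lambda(X)-1)=h(\lambda(X))$.

\begin{sublemma}
\label{large}
$|X|\leq h(d)+4^d(\lambda(X)-d)^+$.
\end{sublemma}

By \ref{small}, we may assume that $\lambda(X)>d$. Then, by Lemma~\ref{corners}(ii),
$$|X|\leq 1+4h(d)+4^d\sum_{i=1}^4(\lambda(X_i)-d)^+\leq 1+4h(d)+4^d(\lambda(X)-d-1).$$
As $1+3h(d)=4^d$, we obtain \ref{large}.

Using \ref{small} when $\lambda(X)=0$ and \ref{large} otherwise, we see that $|X|\leq 4^d\lambda(X)$. The theorem follows because $\lambda(E-Z)=\lambda(Z)\leq|Z|$.
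\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and the first part of Theorem~\ref{link}]
Let $N$ be a smallest $(Z,c)$-faithful minor of $M$. By Lemma~\ref{locked}, every element of $E(N)-Z$ is $c$-locked in $N$. Thus $|E(N)|\leq(4^{2c-1}+1)|Z|\leq 16^c|Z|$.

The set $Z$ is $k$-connected if and only if $\kappa(S,Z-S)\geq\min\{|S|,|Z-S|,k-1\}$ for all $S\subseteq Z$. This property passes to $(Z,k-1)$-faithful minors. Hence, if $M$ is $(Z,k)$-minimal and $c=k-1$, then $N=M$.
\end{proof}

\section{Representable matroids}

Throughout this section, $M$ is representable and $F=E-Z$. We bound $|F|$ by the dimension of a space of quartic polynomials. Dimension arguments of this type go back to Lov\'asz \cite{Lov}, and were applied to cuts in graphs by Kratsch and Wahlstr\"om \cite{KW}.

For $X\subseteq F$, let $\rho(X)=\kappa_M(X,Z)$. Geelen, Gerards, and Whittle \cite{Ggw} showed that $\rho$ is the rank function of a matroid on $F$. We need a representation of this matroid. We use Rado's Theorem in the following form (see \cite[Section~11.2]{Ox}). If $(T_f:f\in I)$ is a finite family of non-empty finite sets of vectors, then the largest dimension spanned by choosing one vector from each $T_f$ is the minimum, over $J\subseteq I$, of $\dim\langle\bigcup_{f\in J}T_f\rangle+|I-J|$.

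\begin{lemma}
\label{vectors}
There are a field $\K$ and a subspace $V$ of $\K^F$ such that, for all $X\subseteq F$, the space $V_X$ of restrictions to $X$ of members of $V$ has dimension $\rho(X)$.
\end{lemma}

\begin{proof}
Represent $M$ and $M^*$ by vectors $(a_f)$ and $(b_f)$ that lie in complementary subspaces of a vector space. Extend the field to $\K$ by adjoining independent indeterminates $x_f$ and $y_f$ for all $f$ in $F$, and put $p_f=x_fa_f+y_fb_f$. Let $P_X$ be the span of
$$\{a_f,b_f:f\in X\}\cup\{p_f:f\in F-X\}.$$
If $X\subseteq W\subseteq F$, then
$$\dim P_X\leq r(W)+r^*(W)+|F-W|=|F|+\lambda(W).$$
Apply Rado's Theorem to the sets $\{a_f,b_f\}$ with $f\in F-X$, modulo the span of $\{a_f,b_f:f\in X\}$. It shows that the least of these upper bounds is attained when each $p_f$ is replaced by a suitable one of $a_f$ and $b_f$. Specializing indeterminates cannot raise the rank, so $\dim P_X=|F|+\rho(X)$.

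Now $P_X=P_\emptyset+\langle a_f:f\in X\rangle$ and $\rho(\emptyset)=0$. We can therefore take $V$ to be the row space of a matrix whose columns are the images modulo $P_\emptyset$ of the vectors $a_f$ with $f\in F$.
\end{proof}

\begin{lemma}
\label{forms}
Let $e$ be $c$-locked with corners $C_1,C_2,C_3,C_4$, and suppose that $e\in X\subseteq F$. Let $X_i=X\cap C_i$, and let $U_i$ be the space of members of $V_X$ that vanish outside $X_i$. Then
\begin{enumerate}[label=(\roman*)]
\item for each $i$, some $\ell_i$ in $V_X$ vanishes on $X_i$ and has $\ell_i(e)=1$; and
\item $\sum_{i=1}^4(\dim V_{X_i}-\dim U_i)\leq 8c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $W$ with $X_i\cup e\subseteq W\subseteq F$ and $\lambda(W)=\rho(X_i\cup e)$. By Lemma~\ref{corners}(i), $\rho(X_i)\leq\lambda(W\cap C_i)<\rho(X_i\cup e)$. This proves (i).

We have $\dim U_i=\rho(X)-\rho(X-X_i)$ and $\rho(F)=\lambda(F)$. By the submodularity of $\rho$ and \eqref{split},
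\begin{align*}
\dim V_{X_i}-\dim U_i&\leq\rho(F\cap C_i)+\rho(F-C_i)-\rho(F)\\
&\leq\lambda(F\cap C_i)+\lambda(F-C_i)-\lambda(F)\\
&\leq\sqcap(C_i,E-C_i)+\sqcap^*(C_i,E-C_i)=2\lambda(C_i).
\end{align*}
Thus (ii) follows from Lemma~\ref{corners}(iii).
\end{proof}

\begin{theorem}
\label{repcount}
If $M$ is representable and every element of $F$ is $c$-locked, then $|F|\leq\binom{128c+2}{3}|Z|$.
\end{theorem}

\begin{proof}
Let $s=8c$ and $\alpha=\binom{16s+2}{3}$. The product of subspaces of $\K^X$ means the span of the pointwise products of their members. For $X\subseteq F$ and a subspace $W$ of $V_X$, put
$$\nu(X,W)=\dim(V_X/W)\quad\text{and}\quad\mu(X,W)=\dim(\K^X/WV_X^3).$$
We abbreviate these to $\nu$ and $\mu$. In Lemma~\ref{forms}, the product $\ell_1\ell_2\ell_3\ell_4$ is the indicator function $\delta_e$ of $e$. Hence $V_X^4=\K^X$. Counting the quartic monomials in a basis for a complement of $W$ in $V_X$, we get
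\begin{equation}
\label{quartic}
\mu\leq\binom{\nu+3}{4}=\frac{\nu}{4}\binom{\nu+3}{3}.
\end{equation}
We shall prove, by induction on $|X|$ and then on $\nu$, that
\begin{equation}
\label{goal}
\mu\leq\alpha\max\{\nu-4s,s\}.
\end{equation}
By \eqref{quartic}, we may assume that $\nu>5s$. We may also assume that $\mu>0$ and that the following holds.

\begin{sublemma}
\label{cheap}
If $\ell\in V_X$ and $\ell U\subseteq WV_X$ for a subspace $U$ of codimension at most $16s$ in $V_X$, then $\ell\in W$.
\end{sublemma}

Indeed, suppose $\ell\notin W$ and let $W'=W+\langle\ell\rangle$. Then $W'V_X^3/WV_X^3$ is spanned by the products of $\ell$ with the cubic monomials in a basis for a complement of $U$. There are at most $\alpha$ of these. By induction,
$$\mu\leq\alpha+\mu(X,W')\leq\alpha+\alpha(\nu-1-4s),$$
and \eqref{goal} holds.

Choose $e$ in $X$ with $\delta_e\notin WV_X^3$, and use the notation of Lemma~\ref{forms}. Let $W_i=W\cap U_i$. We identify functions on $X_i$ with their extensions by zero to $X$, so $W_i$ is a subspace of $V_{X_i}$. Let $\nu_i=\nu(X_i,W_i)$.

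\begin{sublemma}
\label{sum}
$\nu_1+\nu_2+\nu_3+\nu_4\leq\nu+s$.
\end{sublemma}

Let $U=U_1\oplus U_2\oplus U_3\oplus U_4$. Since $\dim V_X\leq 1+\sum_i\dim V_{X_i}$, Lemma~\ref{forms}(ii) shows that $U$ has codimension at most $s+1$ in $V_X$. Suppose $w\in W\cap U$, and write $w=\sum_iw_i$ with $w_i\in U_i$. Then $w_iU=wU_i\subseteq WV_X$, so $w_i\in W$ by \ref{cheap}. Thus $W\cap U=\bigoplus_iW_i$, and so $\sum_i\dim(U_i/W_i)\leq\nu$. Now \ref{sum} follows from Lemma~\ref{forms}(ii).

\begin{sublemma}
\label{two}
At least two of the $\nu_i$ exceed $5s$.
\end{sublemma}

Suppose, by symmetry, that $\nu_2,\nu_3,\nu_4\leq 5s$. Let $U'$ consist of those $u$ in $V_X$ for which $u(e)=0$ and $u|_{X_i}\in W_i$ for all $i$ in $\{2,3,4\}$. Then $U'$ has codimension at most $15s+1$. Each member of $U'$ agrees outside $X_1$ with a member of $W$, and $\ell_1$ vanishes on $X_1$. Hence $\ell_1U'\subseteq WV_X$. By \ref{cheap}, $\ell_1\in W$, so $\delta_e\in WV_X^3$. This contradiction proves \ref{two}.

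The space $WV_X^3$ contains each $W_iV_{X_i}^3$. Therefore, by induction, \ref{sum}, and \ref{two},
$$\mu\leq 1+\sum_{i=1}^4\mu(X_i,W_i)\leq 1+\alpha(\nu+s-8s+2s)\leq\alpha(\nu-4s).$$
This proves \eqref{goal}.

Finally, take $X=F$ and $W=\{0\}$. Then $\mu=|F|$ and $\nu=\lambda(Z)\leq|Z|$. We obtain $\mu\leq\alpha\nu$ from \eqref{quartic} if $\nu<s$, and from \eqref{goal} otherwise.
\end{proof}

The second part of Theorem~\ref{link} and Theorem~\ref{rep}(i) follow by using Theorem~\ref{repcount} in place of Theorem~\ref{count} in the proof at the end of the last section.

\section{Large minor-minimal matroids}

We prove Theorem~\ref{main}(ii) by constructing one exponentially large matroid and then joining many copies of it. The construction uses a device of Balcan and Harvey \cite{BH}: rank constraints are imposed on small subfamilies of a random family of sets, and the constraints for subfamilies up to twice as large are arranged to be redundant. They apply this to unions of sets, whereas we apply it to intersections.

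\begin{lemma}
\label{gadget}
Let $c$ be sufficiently large, let $a=\lfloor c/2\rfloor$, and let $m=\lfloor 2^{2a/9-2}\rfloor$. There is a loopless matroid $Q$ whose ground set is the disjoint union of a $c$-element set $Y$ and an $m$-element set $D$ such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda_Q(A)\geq\min\{|Y\cap A|,|Y-A|\}$ for all $A\subseteq E(Q)$; and
\item if $e\in D$ and $Q'\in\{Q\ba e,Q/e\}$, then $E(Q')$ has a subset $A$ with $|Y\cap A|=a$ and $\lambda_{Q'}(A)\leq a-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=Y\cup D$, let $q=a+1$, and let $d=\lfloor q/3\rfloor$. Fix $a$ disjoint pairs in $Y$. For each $e$ in $D$, choose a random partition $(H_{e,0},H_{e,1})$ of $E-e$ as follows. Split each pair between the two parts in one of the two possible ways, and put each remaining element into one of the two parts. All choices are uniform and independent. Below, $J$ denotes a subset of $D\times\{0,1\}$, and $H_J=\bigcap_{(e,i)\in J}H_{e,i}$, with $H_\emptyset=E$.

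\begin{sublemma}
\label{random}
The partitions can be chosen so that
\begin{enumerate}[label=(\alph*)]
\item $|H_J|\leq q-|J|$ whenever $d<|J|\leq 2d$;
\item $|H_J\cap Y|\leq q-|J|$ whenever $2\leq|J|\leq d$; and
\item $|H_{e,i}\cap H_{f,j}|\geq 2q$ whenever $e\neq f$.
\end{enumerate}
\end{sublemma}

For fixed $J$ and a fixed non-empty set $T$, the probability that $T\subseteq H_J$ is either $0$ or $2^{-|J||T|}$. If (a) fails, then this event occurs for some $J$ and $T$ with $d<|J|\leq 2d$ and $|J|+|T|=q+1$. Both $|J|$ and $|T|$ are then at least $(q+1)/3$, so $|J||T|\geq 2(q+1)^2/9$. Since $|E|\leq 2m$, the probability that (a) fails is at most
$$d(2m)^{q+1}2^{-2(q+1)^2/9}\leq d\,2^{-(q+1)}.$$
If (b) fails with $|J|=j$, then $H_J$ contains one element from each of $a+1-j$ of the pairs. As $j\geq 2$ and $a+1-j\geq 2a/3$, this has probability at most
$$(2m)^j\binom{a}{j-1}2^{-(j-1)(a+1-j)}\leq\bigl(4m^2a\,2^{-2a/3}\bigr)^{j-1}\leq\bigl(a\,2^{-2a/9}\bigr)^{j-1}.$$
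The sum of these bounds over $j\geq 2$ tends to $0$ as $c\to\infty$. Lastly, for $e\neq f$, the variable $|H_{e,i}\cap H_{f,j}\cap D|$ is binomial with parameters $m-2$ and $1/4$. By Chernoff's inequality, (c) fails with probability at most $4m^2\exp(-\Omega(m))$. All three failure probabilities tend to $0$, so \ref{random} holds.

Fix such partitions. For $X\subseteq E$, let $\phi_J(X)=q-|J|+|X-H_J|$, and define
$$r(X)=\min\bigl(\{|X|\}\cup\{\phi_J(X):|J|\leq d\}\bigr).$$

\begin{sublemma}
\label{rank}
$r$ is the rank function of a loopless matroid $Q$ on $E$.
\end{sublemma}

Clearly $r$ is non-decreasing and integer-valued, $0\leq r(X)\leq|X|$, and $r$ is $1$ on singletons. Comparing the contributions of each element of $E$ to the two sides, we see that
\begin{align*}
|X|+\phi_J(X')&\geq\phi_J(X\cup X')+|X\cap X'|,\\
\phi_J(X)+\phi_{J'}(X')&\geq\phi_{J\cap J'}(X\cup X')+\phi_{J\cup J'}(X\cap X').
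\end{align*}
Suppose $|J|,|J'|\leq d$. If $|J\cup J'|>d$, then, by (a), $\phi_{J\cup J'}(X\cap X')\geq|X\cap X'|$. Thus both right-hand sides are always at least $r(X\cup X')+r(X\cap X')$. So is $|X|+|X'|$. Hence $r$ is submodular and \ref{rank} holds.

\begin{sublemma}
\label{round}
$E$ is not the union of two sets of rank less than $q$.
\end{sublemma}

Say that $X$ is \textit{near} an element $e$ of $D$ if $|X-H_{e,i}|<q$ for some $i$. Suppose $r(X)<q$. If $|X|<q$, then $X$ is near every element of $D$. Otherwise, $|X-H_J|<|J|\leq d$ for some $J$. Then $H_J\neq\emptyset$, so the members of $J$ have distinct first coordinates. It follows that either $X$ is near two distinct elements, or $X$ is contained in some $H_{e,i}$.

Now let $X$ and $X'$ have rank less than $q$ and have union $E$. If $|X-H_{e,i}|<q$ and $|X'-H_{f,j}|<q$, then $H_{e,1-i}\cap H_{f,1-j}$ has fewer than $2q$ elements, so $e=f$ by (c). Thus there is an element $e$ such that each of $X$ and $X'$ is near $e$ and no other element. Each is therefore contained in $H_{e,0}$ or $H_{e,1}$, so $e\notin X\cup X'$. This contradiction proves \ref{round}.

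As $\phi_\emptyset(E)=q$, it follows from \ref{round} that $r(Q)=q$ and that one side of every partition $(A,B)$ of $E$ is spanning. If $T\subseteq Y$ and $|T|\leq a$, then $\phi_J(T)\geq|T|$ whenever $|J|\leq d$; this is immediate when $|J|\leq 1$ and follows from (b) otherwise. Thus $T$ is independent. Taking $B$ to be spanning, we get
$$\lambda_Q(A)=r(A)\geq\min\{|Y\cap A|,a\}\geq\min\{|Y\cap A|,|Y-A|\},$$
which proves (i).

Let $e\in D$. By \ref{round}, $r(Q\ba e)=q$. Every $H_{f,i}$ has rank at most $q-1=a$, so $\lambda_{Q\ba e}(H_{e,0})\leq 2a-q=a-1$. Next, choose $f$ in $D-e$ and $i$ with $e\in H_{f,i}$. Then
$$\lambda_{Q/e}(H_{f,i}-e)\leq r_{Q/e}(H_{f,i}-e)\leq a-1.$$
In each case, both sides of the separation have at least $a$ elements of $Y$, so one side has exactly $a$. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $c=k-1$, and take $Q$, $Y$, $D$, $a$, and $m$ from Lemma~\ref{gadget}. Let $t=\lfloor n/c\rfloor-1$. As $n\geq 2c$, we have $t\geq n/(3c)$. Take a copy of $U_{c,2c}$ with ground set $G$, and a subset $Z_0$ of $G$ of size $n-tc$. This size is between $c$ and $2c$, so we can choose distinct elements $g_y$ of $Z_0$, one for each $y$ in $Y$.

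Form the direct sum of this uniform matroid with copies $Q_1,Q_2,\ldots,Q_t$ of $Q$, where $y_i$ denotes the copy of $y$ in $Q_i$. For each $i$ and each $y$ in $Y$, add an element $p_{i,y}$ freely on the line spanned by $\{g_y,y_i\}$. Thus $\{g_y,y_i,p_{i,y}\}$ is a triangle. Call the resulting matroid $M$, and let $Z$ consist of $Z_0$ and all of the elements $p_{i,y}$. Then $|Z|=n$ and $r(M)=c+t\,r(Q)$.

\begin{sublemma}
\label{conn}
$Z$ is $k$-connected in $M$.
\end{sublemma}

Let $(A,B)$ be a partition of $E(M)$. We may assume that $|B\cap G|\geq c$, so $B$ spans $G$. Let $(A_i,B_i)$ be the partition of $E(Q)$ induced by $(A,B)$ on the copy $Q_i$. Put $G_0=A\cap G$ and, for $1\leq i\leq t$, define
\begin{align*}
S_i&=\{y\in Y:p_{i,y}\in A\},\\
R_i&=\{y\in S_i:g_y\in G_{i-1}\},\\
G_i&=G_{i-1}\cup\{g_y:y\in S_i\}.
\end{align*}
Since $B$ spans $y_i$ for every $y$ in $Y-S_i$,
\begin{equation}
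\label{rB}
r(B)\geq c+\sum_{i=1}^tr_Q(B_i\cup(Y-S_i)).
\end{equation}
We show next that
\begin{equation}
\label{rA}
r(A)\geq r(G_t)+\sum_{i=1}^tr_Q(A_i\cup R_i).
\end{equation}
Let $P_i=\{p_{i,y}:y\in S_i\}$, let $W_0=G_0$, and let $W_i=W_{i-1}\cup(A\cap E(Q_i))\cup P_i$. Then $W_t=A$. Fix $i$, and let $K=G_{i-1}\cup\bigcup_{j<i}E(Q_j)$. Let $K'$ be the union of $K$ with the copy of $A_i\cup R_i$ in $Q_i$, and let $K''=K\cup E(Q_i)$. Then $K$ spans $W_{i-1}$, and $K\cup W_i$ spans $K'\cup P_i$. By submodularity,
\begin{align*}
r(W_i)-r(W_{i-1})&\geq r(K'\cup P_i)-r(K)\\
&\geq\bigl(r(K')-r(K)\bigr)+\bigl(r(K''\cup P_i)-r(K'')\bigr)\\
&=r_Q(A_i\cup R_i)+r(G_i)-r(G_{i-1}).
\end{align*}
Summing over $i$ gives \eqref{rA}.

Let $A_i'=(A_i\cup R_i)-(Y-S_i)$. Its complement in $E(Q)$ is contained in $B_i\cup(Y-S_i)$, and $R_i\subseteq A_i'\cap Y\subseteq S_i$. Hence, by \eqref{rB}, \eqref{rA}, and Lemma~\ref{gadget}(i),
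$$\lambda(A)\geq r(G_t)+\sum_{i=1}^t\lambda_Q(A_i')\geq\min\{c,|G_t|\}+\sum_{i=1}^t\min\{|R_i|,c-|S_i|\}.$$
Since $|G_t|\geq|S_i|$, the right-hand side is at least $c$ if $|G_t|\geq c$ or if $|R_i|\geq c-|S_i|$ for some $i$. In the remaining case, it equals
$$|G_t|+\sum_{i=1}^t|R_i|=|G_0|+\sum_{i=1}^t|S_i|\geq|Z\cap A|.$$
Thus \ref{conn} holds.

\begin{sublemma}
\label{needed}
If $e$ is in the copy of $D$ in some $Q_i$ and $M'\in\{M\ba e,M/e\}$, then $Z$ is not $k$-connected in $M'$.
\end{sublemma}

Let $Q'$ be the corresponding minor of $Q_i$, and take $A\subseteq E(Q')$ as in Lemma~\ref{gadget}(ii). Let $\widehat A=A\cup\{g_y,p_{i,y}:y_i\in A\}$. Then $r_{M'}(\widehat A)\leq r_{Q'}(A)+a$. The complement of $\widehat A$ in $M'$ is spanned by the union of $E(Q')-A$, the set $G$, and the sets $E(Q_j)$ with $j\neq i$. Its rank is therefore at most $r_{Q'}(E(Q')-A)+r(M')-r(Q')$. Hence
$$\lambda_{M'}(\widehat A)\leq\lambda_{Q'}(A)+a\leq 2a-1.$$
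But $|Z\cap\widehat A|=2a\leq k-1$ and $|Z-\widehat A|=n-2a\geq 2a$. This proves \ref{needed}.

By Lemma~\ref{forced}, $f(k,n)\geq tm\geq mn/(3c)$. As $m\geq\lfloor 2^{(k-2)/9-2}\rfloor$, this is at least $2^{k/10}n$ once $k$ exceeds an absolute constant.
\end{proof}

We conclude with the binary construction.

\begin{proof}[Proof of Theorem~\ref{rep}(ii)]
Let $c=k-1$. Let $G$ be a binary vector space with basis $g_1,g_2,\ldots,g_{c-1},h$, and put $h'=h+\sum_ig_i$. Adjoin new basis vectors $a_{j,i}$ for $1\leq j\leq n-k$ and $1\leq i\leq c-1$. Define
$$b_{j,i}=a_{j,i}+g_i\quad\text{and}\quad z_j=h+\sum_ia_{j,i}=h'+\sum_ib_{j,i}.$$
Let $\Gamma_j=\{z_j\}\cup\{a_{j,i},b_{j,i}:1\leq i\leq c-1\}$. Let $M$ be the vector matroid on the union of $G-\{0\}$ and all of the sets $\Gamma_j$. Let $Z$ consist of the $k$-element circuit $Z_0=\{g_1,\ldots,g_{c-1},h,h'\}$ and all of the $z_j$. Modulo $G$, the set $\Gamma_j$ represents a connected matroid $N_j$, namely a parallel extension of a circuit.

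Let $(A,B)$ be a partition of $E(M)$. A vector space is not the union of two proper subspaces, so we may assume that $B$ spans $G$. Then
$$\lambda(A)=\dim(\langle A\rangle\cap G)+\sum_j\lambda_{N_j}(A\cap\Gamma_j).$$
If $A$ contains some $\Gamma_j$, then the first term is $c$. Otherwise, the first term is at least $\min\{|Z_0\cap A|,c\}$, and each $j$ with $z_j\in A$ contributes at least $1$ to the sum. Thus $Z$ is $k$-connected in $M$.

Now fix $j$ and $i$, and let
$$A=(\Gamma_j-\{a_{j,i},b_{j,i}\})\cup\{g_l:l\neq i\}\cup\{h\}.$$
Then $|Z\cap A|=c\leq|Z-A|$. Moreover, $A$ has rank $2c-2$ and spans $a_{j,i}$. In $M/a_{j,i}$, the set $A$ has rank $2c-3$, and its complement has rank at most $r(M/a_{j,i})-(c-2)$. In $M\ba b_{j,i}$, the set $A\cup a_{j,i}$ has rank $2c-2$, and its complement has rank at most $r(M\ba b_{j,i})-(c-1)$. In both cases, the connectivity is at most $c-1$, so $Z$ is $k$-connected in neither minor. Replacing $h$ by $h'$ in $A$ gives the same conclusion for $M/b_{j,i}$ and $M\ba a_{j,i}$.

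By Lemma~\ref{forced}, $M$ has a $(Z,k)$-minimal minor with at least
$$n+(2k-4)(n-k)=(2k-3)n-2k(k-2)$$
elements, and this minor is binary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M.-F. Balcan and N. J. A. Harvey, Submodular functions: learnability, structure, and optimization, \textit{SIAM J. Comput.} \textbf{47} (2018), 703--754.

\bibitem{BO} S. Boros and J. Oxley, On $k$-connected sets in matroids, arXiv:2610.29979.

\bibitem{Bjosw} N. Brettell, S. Jowett, J. Oxley, C. Semple, and G. Whittle, What is a $4$-connected matroid?, arXiv:2310.08832.

\bibitem{Cetal} P. Chalermsook, S. Das, Y. Kook, B. Laekhanukit, Y. P. Liu, R. Peng, M. Sellke, and D. Vaz, Vertex sparsification for edge connectivity, \textit{Proc. SODA 2021}; arXiv:2007.07862.

\bibitem{CW} R. Chen and G. Whittle, Intertwining connectivity in matroids, arXiv:1403.0997.

\bibitem{Ggw} J. Geelen, B. Gerards, and G. Whittle, Excluding a planar graph from $GF(q)$-representable matroids, \textit{J. Combin. Theory Ser. B} \textbf{97} (2007), 971--998.

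\bibitem{HZ} T. Huynh and S. H. M. van Zwam, Intertwining connectivities in representable matroids, arXiv:1304.6488.

\bibitem{KW} S. Kratsch and M. Wahlstr\"om, Representative sets and irrelevant vertices: new tools for kernelization, \textit{J. ACM} \textbf{67} (2020), Article 16.

\bibitem{LC} Z. Li and Z. Chen, Connectivity of matroids with breadth-critical tangles, arXiv:2611.23686.

\bibitem{Liu} Y. P. Liu, Vertex sparsification for edge connectivity in polynomial time, arXiv:2011.15101.

\bibitem{Lov} L. Lov\'asz, Flats in matroids and geometric graphs, in \textit{Combinatorial Surveys}, Academic Press, London, 1977, 45--86.

\bibitem{Ox} J. Oxley, \textit{Matroid Theory}, Second edition, Oxford University Press, New York, 2011.

\bibitem{Tutte} W. T. Tutte, Connectivity in matroids, \textit{Canad. J. Math.} \textbf{18} (1966), 1301--1324.

\end{thebibliography}

\end{document}
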